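# Betti numbers and torsion in set-theoretic Yang–Baxter homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Betti numbers of the Carter–Elhamdadi–Saito homology of every finite birack in every degree, with explicit cocycles. We prove that the exponent of the torsion grows at most polynomially with the degree. For involutive solutions it divides the order of the permutation group. We also compute the integral homology of every finite permutation solution, which proves a conjecture of Przytycki, Vojtěchovský and Yang.

## 1. Introduction

### Definitions

A *birack* is a nonempty set $X$ with a bijection $r(x,y)=(\lambda_x(y),\rho_y(x))$ of $X^2$ such that all $\lambda_x,\rho_y$ are bijective and $r_1r_2r_1=r_2r_1r_2$. Here $r_i$ is $r$ applied in positions $i,i+1$. It is a *biquandle* if for each $x$ there is a unique $y$ with $r(x,y)=(x,y)$. **Throughout, $X$ is finite.**

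Carter, Elhamdadi and Saito [CES] defined a homology theory $H_*(X)$ for solutions of the Yang–Baxter equation and used its cocycles to construct knot invariants. Up to a sign in each degree (see [PW, LV]), their complex is
$$C_n(X)=\mathbb Z[X^n],\qquad \partial=\sum_{i=1}^n(-1)^{i-1}(d_i^l-d_i^r).$$
The map $d_i^l$ applies $r_{i-1},\dots,r_1$ in turn and deletes the first entry. The map $d_i^r$ applies $r_i,\dots,r_{n-1}$ in turn and deletes the last entry. For a biquandle, the tuples fixed by some $r_i$ span the *degenerate* subcomplex, with homology $H^D_*(X)$. The quotient gives the *normalized* homology $H^{\rm nor}_*(X)$.

### Previous results

The paper [CES] proves that the second cohomology is nonzero for one affine family. The best later results that I know are as follows.

* **Racks.** Etingof and Graña [EG] proved that a finite rack with $m$ orbits has Betti numbers $m^n$, and that its torsion primes divide $|\mathrm{Inn}\,X|$. Litherland and Nelson [LN] showed that $|X|^n$ kills the torsion in degree $n$ when the orbits are homogeneous. Saki and Faghihi [SF] recently showed that $|\mathrm{Inn}\,X|$ kills the torsion for connected quandles. Integral computations include permutation racks [LS] and families of connected Alexander quandles [No].
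* **Other biracks.** Lebed and Vendramin [LV] gave a lower bound for the Betti numbers of involutive solutions. Wang and Yang [WY] tabulated low-degree groups for the affine biquandles of [CES].
* **Cyclic biquandles.** Let $C_m=\mathbb Z/m$ with $r(x,y)=(y+1,x-1)$. Przytycki, Vojtěchovský and Yang [PVY] conjectured that for $n\ge1$,
$$H_n^{\rm nor}(C_m)\cong\begin{cases}\mathbb Z^{(m-1)^{n-1}}\oplus\mathbb Z/m,&n\text{ odd},\\ \mathbb Z^{(m-1)^{n-1}},&n\text{ even}.\end{cases}\tag{1}$$
They proved the cases $m=2$ and $n=1$. Liang, Wang and Yang [LWY] determined the ranks and settled $n=2$ and $m=n=3$. They also showed that the torsion is killed by $m$ for odd $m$, and by $2m$ for even $m$.

### New results

The *derived rack* of $X$ is the operation
$$a\triangleleft b=S_b(a)=\lambda_b\,\rho_{\lambda_a^{-1}(b)}(a).$$
Let $O$ be the set of orbits of $\langle S_b: b\in X\rangle$, and write $[x]$ for the orbit of $x$. The group $\Lambda=\langle\lambda_x:x\in X\rangle$ acts on $O$ by Lemma 1 below, and hence diagonally on $O^n$. Let $f(\lambda)$ be the number of fixed points of $\lambda$ on $O$. Put
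$$\mathcal G=\langle(\lambda_x,\,S_x^{-1}\lambda_x):x\in X\rangle\le \mathrm{Sym}(X)^2,\qquad N=|\mathcal G|.$$
For a rack, $\Lambda=1$ and $\mathcal G\cong\mathrm{Inn}\,X$. If $r^2=\mathrm{id}$, then all $S_x$ are trivial, $O=X$, and $\mathcal G\cong\Lambda$ is the usual permutation group.

**Theorem A.** *For every finite birack, the map*
$$\Phi(x_1,\dots,x_n)=\Lambda\cdot\big([x_1],[\lambda_{x_1}x_2],\dots,[\lambda_{x_1}\cdots\lambda_{x_{n-1}}x_n]\big)$$
*induces an isomorphism $H_n(X;\mathbb Z[1/N])\cong\mathbb Z[1/N][O^n/\Lambda]$. If $L$ is a $\mathbb Z[1/N]$-module, every class in $H^n(X;L)$ is represented by $F\circ\Phi$ for a unique function $F:O^n/\Lambda\to L$.*

*For biquandles the same statements hold in the normalized theory, with $O^n$ replaced by the tuples with no two adjacent entries equal. Thus, for $n\ge1$,*
$$\operatorname{rank}H_n(X)=\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}f(\lambda)^n,\qquad \operatorname{rank}H_n^{\rm nor}(X)=\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}f(\lambda)(f(\lambda)-1)^{n-1}.$$

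Let $\varepsilon_n(X)$ be the exponent of the torsion subgroup of $H_n(X)$.

**Theorem B.** *Let $X$ be a finite birack and $n\ge1$.*

1. *$\varepsilon_n(X)$ divides $N^{2\lfloor\log_2n\rfloor+3}$. In particular, $\varepsilon_n(X)\le N^3n^{2\log_2N}$.*
2. *If $r^2=\mathrm{id}$, then $\varepsilon_n(X)$ divides $N$.*
3. *$\varepsilon_n(X)$ divides $N^2\varepsilon_n(X,\triangleleft)$, where the last exponent refers to the rack homology of the derived rack.*

*For biquandles these bounds also hold for $H_n^{\rm nor}$ and $H_n^D$.*

To my knowledge, part 1 is the first subexponential bound even for general finite racks. For connected quandles, [SF] is sharper. Combining [SF] with part 3 gives $\varepsilon_n(X)\mid N^3$ whenever the derived rack is a connected quandle. I do not know whether every finite birack has a bound independent of $n$.

**Theorem C.** *Let $r(x,y)=(\sigma y,\tau x)$, where $\sigma,\tau$ are commuting permutations of a finite set $X$. Let $\mu$ be the greatest common divisor of the cycle lengths of $\sigma$ on $O=X/\langle\sigma\tau\rangle$. Then for $n\ge1$,*
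$$H_n(X)\cong\mathbb Z^{|O^n/\langle\sigma\rangle|}\oplus\begin{cases}\mathbb Z/\mu,&n\text{ odd},\\0,&n\text{ even}.\end{cases}$$
*In the biquandle case $\tau=\sigma^{-1}$, the group $H_n^{\rm nor}(X)$ has the same torsion, and $H_n^D(X)$ is free. In particular, conjecture (1) holds for all $m$ and $n$.*

For $C_m$ we have $N=m$, so Theorem B(2) is sharp for every value of $N$.

### Method and credit

We express $C_*(X)$ as the coinvariants of a differential graded (DG) algebra under $\mathcal G$. The ingredients of this description are known. The change of coordinates comes from [So, LYZ, LV] and the algebra from [Cl, CFLM]. Ishikawa and Tanaka [IT] compare the corresponding universal covers.

Theorem A follows by carrying out the averaging argument of [EG] equivariantly. The main new argument is Proposition 6, which bounds torsion in degree $n$ by torsion in degrees at most $n/2$.

## 2. A DG algebra covering the Yang–Baxter complex

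### 2.1. Coordinates

Define a bijection $J:X^n\to X^n$ by $J(x_1,\dots,x_n)=(y_1,\dots,y_n)$, where $y_i=\lambda_{x_1}\cdots\lambda_{x_{i-1}}(x_i)$.

**Lemma 1** ([So, LV]). *The operation $\triangleleft$ is a rack, and $\Lambda$ acts by rack automorphisms. The map $r_i'=Jr_iJ^{-1}$ replaces $(y_i,y_{i+1})$ by $(y_{i+1},y_i\triangleleft y_{i+1})$ and fixes the other entries.*

*Proof.* The first components of the braid relation give $\lambda_x\lambda_y=\lambda_{\lambda_x(y)}\lambda_{\rho_y(x)}$. Hence $r_i'$ changes only entries $i,i+1$. It replaces them by
$$\big(y_{i+1},\ h(h^{-1}y_i\triangleleft h^{-1}y_{i+1})\big),\qquad h=\lambda_{x_1}\cdots\lambda_{x_{i-1}}.$$
Write $b\triangleleft_ac=\lambda_a(\lambda_a^{-1}b\triangleleft\lambda_a^{-1}c)$. The braid relation for $r_1',r_2'$, evaluated at $(a,b,c)$, says
$$\big(c,\ b\triangleleft c,\ (a\triangleleft b)\triangleleft_bc\big)=\big(c,\ b\triangleleft_ac,\ (a\triangleleft c)\triangleleft_c(b\triangleleft_ac)\big).$$
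The second entries show that every $\lambda_a$ preserves $\triangleleft$. The third entries then give self-distributivity. Each $S_b$ is bijective because $r_1'$ is. ∎

Deleting $x_n$ deletes $y_n$. Deleting $x_1$ replaces $(y_1,\dots,y_n)$ by $\lambda_{y_1}^{-1}(y_2,\dots,y_n)$. So in the new coordinates,
$$\begin{aligned}\partial(y_1,\dots,y_n)=\sum_{i=1}^n(-1)^{i-1}\big[&\lambda_{y_i}^{-1}(y_1\triangleleft y_i,\dots,y_{i-1}\triangleleft y_i,y_{i+1},\dots,y_n)\\&-(y_1,\dots,\widehat{y_i},\dots,y_n)\big].\end{aligned}\tag{2}$$

By Lemma 1, $X$ is a biquandle exactly when $y\triangleleft y=y$ for all $y$. The degenerate tuples are then those with some $y_i=y_{i+1}$. Also, $r^2=\mathrm{id}$ exactly when $a\triangleleft b=a$ for all $a,b$.

### 2.2. The algebra

An *augmentation* of the derived rack consists of a group $\Gamma$ acting on $X$ on the right and a map $y\mapsto\bar y$ from $X$ onto a generating set of $\Gamma$, such that
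$$x^{\bar y}=x\triangleleft y,\qquad \overline{y^\gamma}=\gamma^{-1}\bar y\gamma.$$

Put $R=\mathbb Z\Gamma$ and $V=\bigoplus_{y\in X}\mathbb Ze_y$. Let $B=B(\Gamma)$ be the graded ring with $B_n=R\otimes V^{\otimes n}$ and multiplication rule $e_y\gamma=\gamma e_{y^\gamma}$. It is the tensor algebra over $R$ of the bimodule $B_1$.

The formula $d(\gamma e_y)=\gamma(\bar y-1)$ defines a bimodule map $B_1\to R$. It therefore extends to a graded derivation with $dR=0$ and $d^2=0$. Explicitly,
$$\begin{aligned}d(e_{y_1}\cdots e_{y_n})=\sum_{i=1}^n(-1)^{i-1}\big[&\bar y_i\,e_{y_1\triangleleft y_i}\cdots e_{y_{i-1}\triangleleft y_i}e_{y_{i+1}}\cdots e_{y_n}\\&-e_{y_1}\cdots\widehat{e_{y_i}}\cdots e_{y_n}\big].\end{aligned}\tag{3}$$

Write $\mathcal H=H_*(B)$. We use two facts repeatedly.

**(F1)** The image $dB_1$ is the augmentation ideal of $R$. Hence $\mathcal H_0=\mathbb Z$, and multiplication by any $\gamma\in\Gamma$ induces the identity on the homology of any DG $B$-module.

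**(F2)** The complex $\bar B=\mathbb Z\otimes_RB$ is the rack complex of $(X,\triangleleft)$. The map $y\otimes b\mapsto1\otimes e_yb$ is an isomorphism $\mathbb ZX\otimes_RB\to\bar B_{>0}$ of right $B$-modules. It has degree one and anticommutes with $d$. Since $d\bar B_1=0$, it gives right $\mathcal H$-linear isomorphisms
$$H_n(\mathbb ZX\otimes_RB)\cong H_{n+1}(\bar B)\qquad(n\ge0).$$

### 2.3. A finite augmentation

Let
$$G=\langle X\mid xy=\lambda_x(y)\rho_y(x)\rangle,\qquad A=\langle X\mid ab=b(a\triangleleft b)\rangle.$$
The group $\Lambda$ acts on $A$ by Lemma 1. We use the following standard theorem.

> **Bijective cocycle theorem** ([So]; see also [LYZ]). For a birack, $x\mapsto(x,\lambda_x)$ extends to a homomorphism $G\to A\rtimes\Lambda$, $g\mapsto(\pi(g),\lambda_g)$, and $\pi:G\to A$ is a bijection.

The rule $b\mapsto S_b^{-1}$ defines a homomorphism $\theta:A\to\mathrm{Sym}(X)$. It satisfies $aya^{-1}=\theta(a)(y)$ in $A$, and $\theta(\lambda a)=\lambda\theta(a)\lambda^{-1}$. Consequently $g\mapsto(\lambda_g,\theta(\pi g)\lambda_g)$ is a surjective homomorphism $G\to\mathcal G$. Let $K$ be its kernel and put $Z=\pi(K)$.

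For $k\in K$ and $g\in G$ we have $\pi(kg)=\pi(k)\pi(g)$. Thus $Z$ is a subgroup, and $\pi$ induces a bijection from $\mathcal G$ to the cosets of $Z$. Since $Z\subset\ker\theta$, it is central. It is $\Lambda$-stable, because $K$ is normal and
$$(x,\lambda_x)(z,1)(x,\lambda_x)^{-1}=(\lambda_x(z),1).$$

Hence $\Gamma=A/Z$ is an augmentation of order $N$, with $y^a=\theta(a)^{-1}(y)$. The inner group of the derived rack is a quotient of $\Gamma$. Moreover, $\mathcal G$ embeds in $\Gamma\rtimes\Lambda$ with generators $(\bar x,\lambda_x)$, and its first projection onto $\Gamma$ is bijective. **Unless stated otherwise, $B$ is formed from this $\Gamma$.**

The group $\Lambda$ acts on $B$ by DG algebra automorphisms. So $\mathcal G$ acts by the chain maps $(\gamma,\lambda)*b=\gamma\,\lambda(b)$. A group written as a subscript will denote coinvariants.

**Lemma 2.** *There is an isomorphism of complexes $B_{\mathcal G}\cong C_*(X)$.*

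*Proof.* The action of $\mathcal G$ on $\Gamma$ is simply transitive. Hence every orbit of basis elements $\gamma e_{y_1}\cdots e_{y_n}$ contains exactly one element with $\gamma=1$. In the coinvariants, $\bar yb$ equals $\lambda_y^{-1}(b)$. This turns (3) into (2). ∎

The next lemma is the Litherland–Nelson splitting [LN] in this setting; compare [LV, §8].

**Lemma 3.** *Suppose that $X$ is a biquandle. Let $D\subset B$ be spanned by the basis elements with some $y_i=y_{i+1}$. Let $I\subset V$ be spanned by the differences $e_x-e_y$. Put $B'_0=R$ and $B'_n=RVI^{n-1}$ for $n\ge1$. Then $B=D\oplus B'$ as complexes of $\mathcal G$-modules. In particular,*
$$H_n(X)\cong H_n^D(X)\oplus H_n^{\rm nor}(X).$$

*Proof.* Both subgroups are $\mathcal G$-stable. The subgroup $D$ is the ideal generated by the cycles $e_y^2$, so it is a subcomplex. So is $B'$, because $dV\subset R$, $VR=RV$, $IR=RI$ and $I\subset V$.

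Modulo $D$ we have
$$e_{y_1}\cdots e_{y_n}\equiv e_{y_1}(e_{y_2}-e_{y_1})\cdots(e_{y_n}-e_{y_{n-1}}).$$
Thus $B'_n\to B_n/D_n$ is onto. For $n\geq1$ both groups are free abelian of rank $N|X|(|X|-1)^{n-1}$, so the map is an isomorphism. Finally, $D_{\mathcal G}$ is the degenerate subcomplex of $C_*(X)$. ∎

## 3. Proof of Theorem A

Put $k=\mathbb Z[1/N]$, and give the tensor algebra $T(\mathbb ZO)$ the zero differential. Define a DG algebra map
$$\omega:B\to T(\mathbb ZO),\qquad \gamma\mapsto1,\quad e_y\mapsto[y].$$

**Lemma 4.** *The map $k\otimes\omega$ is a quasi-isomorphism.*

*Proof.* Let $p=N^{-1}\sum_{\gamma\in\Gamma}\gamma$, a central idempotent of $k\Gamma$. By (F1), the complex $(1-p)(k\otimes B)$ is acyclic. It is a bounded-below complex of projective left $k\Gamma$-modules, so it is contractible as such a complex. Therefore, for every right $k\Gamma$-module $M$, the projection
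$$M\otimes_RB\longrightarrow M_\Gamma\otimes\bar B$$
is a quasi-isomorphism.

Taking $M=k\Gamma$ gives $H_n(B;k)\cong H_n(\bar B;k)$. Taking $M=kX$ and using (F2) gives
$$H_{n+1}(\bar B;k)\cong kO\otimes_kH_n(\bar B;k),$$
induced by $e_yw\mapsto[y]\otimes w$. Iterating down to $H_0(\bar B;k)=k$ gives the map induced by $\omega$. ∎

The map $\omega$ is $\mathcal G$-equivariant, where $\mathcal G$ acts on the target through $\Lambda$. Taking $\mathcal G$-coinvariants is exact on $k\mathcal G$-modules. By Lemmas 2 and 4,
$$\Phi=\omega_{\mathcal G}:k\otimes C_*(X)\longrightarrow\big(k[O^*/\Lambda],\,0\big)$$
is a quasi-isomorphism. Both complexes are free and bounded below, so $\Phi$ is a chain homotopy equivalence. This proves the homology and cohomology statements.

Now let $X$ be a biquandle. The proof of Lemma 3 also decomposes $T(\mathbb ZO)$, and $\omega$ respects the two decompositions. So $k\otimes\omega$ is a quasi-isomorphism on each summand. Taking coinvariants gives the normalized statements. The rank formulas follow from Burnside's lemma. ∎

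**Example: the affine biquandles of [CES].** Let $X=\mathbb Z/q$ with
$$r(x,y)=\big((1-s)x+sy,\ tx+(1-t)y\big),$$
where $s,t$ are units and $(1-s)(1-t)=0$. Then $a\triangleleft b=sta+(1-st)b$, so $O=\mathbb Z/h$ with $h=\gcd(q,1-st)$. Put $c=\gcd(h,1-s)$ and $\ell=h/c$.

In $O$, the element $u=s-1$ has square zero and additive order $\ell$. So $\Lambda$ acts through the group of maps $y\mapsto y+u(jy+i)$, with $i,j\in\mathbb Z/\ell$. Let $\delta=\gcd(j,\ell)$. Such a map has $c\delta$ fixed points if $\delta\mid i$, and none otherwise. With $\varphi$ denoting Euler's function, Theorem A gives
$$\operatorname{rank}H_n=\frac c\ell\sum_{\delta\mid\ell}\varphi(\ell/\delta)(c\delta)^{n-1},\qquad \operatorname{rank}H_n^{\rm nor}=\frac c\ell\sum_{\delta\mid\ell}\varphi(\ell/\delta)(c\delta-1)^{n-1}.$$
For $(q,s,t)=(8,5,5)$ and $n=1,2,3$, these are $4,24,160$ and $4,20,116$. They agree with the values computed in [WY].

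## 4. Proof of Theorem B

We begin with the usual transfer argument.

**Lemma 5.** *Let a group $Q$ of order $N$ act on a complex $W$. If an integer $E$ kills the torsion of $H_n(W)$, then $NE$ kills the torsion of $H_n(W_Q)$. If $H_n(W)=0$, then $N$ kills $H_n(W_Q)$.*

*Proof.* The norm map $W_Q\to W$, followed by the projection to $W_Q$, is multiplication by $N$. ∎

Let $\eta_n$ be the exponent of the torsion of $\mathcal H_n$. Lemmas 2 and 5 give
$$\varepsilon_n(X)\mid N\eta_n.\tag{4}$$
By Lemma 3, every bound for $\varepsilon_n(X)$ also applies to the normalized and degenerate groups.

### 4.1. The polynomial bound

**Proposition 6.** *For $n\ge1$, the exponent $\eta_n$ divides $N^2\operatorname{lcm}(\eta_0,\dots,\eta_{\lfloor n/2\rfloor})$.*

*Proof.* Write $n=i+j+1$ with $0\le i,j\le\lfloor n/2\rfloor$. Let $E$ be the least common multiple in the statement.

*Step 1: two truncations of $B$.* Let
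$$\mathfrak a=\ker(d|_{B_{i+1}})\oplus\bigoplus_{m>i+1}B_m,\qquad M=B/\mathfrak a.$$
The subgroup $\mathfrak a$ is a right DG ideal, and $H_m(\mathfrak a)=\mathcal H_m$ for $m>i$. So $M$ is a right DG module with $H_m(M)=\mathcal H_m$ for $m\le i$ and $H_m(M)=0$ for $m>i$. It is free over $\mathbb Z$, since $d$ embeds $M_{i+1}$ in $B_i$.

Next construct a left DG module $P\supset B$. For $m=j+1,j+2,\dots$ in turn, adjoin free $B$-module generators of degree $m+1$ whose differentials are cycles generating the current $H_m$. This kills $H_m$ and leaves lower homology unchanged. In the union $P$, we have $H_m(P)=\mathcal H_m$ for $m\le j$ and $H_m(P)=0$ for $m>j$. As a graded module, $P$ is the direct sum of $B$ and a free $B$-module on generators of degree at least $j+2$.

*Step 2: recovering $\mathcal H_n$.* We claim that
$$\mathcal H_n\cong H_{n+1}(M\otimes_BP).\tag{5}$$
By the description of $P$ as a graded module, both of the following sequences of complexes are exact:
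$$0\to\mathfrak a\otimes_BP\to P\to M\otimes_BP\to0,$$
$$0\to\mathfrak a\to\mathfrak a\otimes_BP\to\mathfrak a\otimes_B(P/B)\to0.$$
Since $n>j$, we have $H_n(P)=H_{n+1}(P)=0$. The first sequence therefore gives $H_{n+1}(M\otimes_BP)\cong H_n(\mathfrak a\otimes_BP)$.

The last term of the second sequence vanishes in degrees below $(i+1)+(j+2)=n+2$. Hence $H_n(\mathfrak a\otimes_BP)\cong H_n(\mathfrak a)=\mathcal H_n$, which proves (5).

*Step 3: a two-term resolution.* Let $U$ be the $R$-bimodule $B_1$, placed in degree one with zero differential. The standard resolution for a tensor algebra gives a short exact sequence of complexes
$$0\to M\otimes_RU\otimes_RP\xrightarrow{\ \kappa\ }M\otimes_RP\to M\otimes_BP\to0,\tag{6}$$
where $\kappa(x\otimes u\otimes p)=xu\otimes p-x\otimes up$.

We verify this directly. The map $\kappa$ commutes with the differentials because $du\in R$, so that $x\,du\otimes p=x\otimes du\,p$. Its cokernel is $M\otimes_BP$ because $R$ and $U$ generate $B$.

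For injectivity we may forget the differentials and take $P=B$. Then $\kappa$ maps $M\otimes_RU\otimes_RB_m$ into $(M\otimes_RB_m)\oplus(M\otimes_RB_{m+1})$. Its second component is an isomorphism, since $U\otimes_RB_m\cong B_{m+1}$. Considering the largest $m$ that occurs in a nonzero element proves injectivity.

*Step 4: transfer.* The first two terms of (6) are $(M\otimes V\otimes P)_\Gamma$ and $(M\otimes P)_\Gamma$, for the actions
$$\gamma(x\otimes v\otimes p)=x\gamma^{-1}\otimes\gamma v\gamma^{-1}\otimes\gamma p,\qquad \gamma(x\otimes p)=x\gamma^{-1}\otimes\gamma p.$$
The complexes $M$ and $P$ are free over $\mathbb Z$. Their homology groups are finitely generated, with torsion killed by $E$. The split Künneth formula now gives two facts:

* $H_{n+1}(M\otimes P)=0$, because $n+1>i+j+1$.
* $E$ kills the torsion of $H_n(M\otimes V\otimes P)$.

Consider the exact sequence obtained from (5) and (6):
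$$H_{n+1}(M\otimes_RP)\longrightarrow\mathcal H_n\longrightarrow H_n(M\otimes_RU\otimes_RP).$$
By Lemma 5, $N$ kills the left group and $NE$ kills the torsion of the right group. So $N^2E$ kills the torsion of $\mathcal H_n$. ∎

Since $\eta_0=1$, induction gives $\eta_n\mid N^{2(\lfloor\log_2n\rfloor+1)}$ for $n\ge1$. Together with (4), this proves Theorem B(1).

### 4.2. Involutive solutions

Suppose that $r^2=\mathrm{id}$. The derived rack is trivial, so $A$ is free abelian on $X$ and acts trivially on $X$. For each subgroup $W\le A$, put $B^W=B(A/W)$. We show that $H_*(B^W)$ is always torsion-free.

Suppose that $W'=W\times\langle w\rangle$ with $w\ne1$. Then $w$ has infinite order in $A/W$, so
$$0\to B^W\xrightarrow{\,w-1\,}B^W\to B^{W'}\to0$$
is exact. By (F1), $w-1$ acts as zero on homology. We obtain exact sequences
$$0\to H_n(B^W)\to H_n(B^{W'})\to H_{n-1}(B^W)\to0.$$
Thus $H_*(B^W)$ is torsion-free if and only if $H_*(B^{W'})$ is.

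Every subgroup of $A$ has a finite basis, so it is reached from the trivial subgroup by finitely many such steps. Torsion-freeness is therefore independent of $W$. It holds for $W=A$, since $B^A=T(V)$ has zero differential. Taking $W=Z$ gives $\eta_n=1$, and (4) proves Theorem B(2).

### 4.3. Comparison with the derived rack

The projection $B\to\bar B$, followed by the norm map $\bar B\to B$, is left multiplication by $\sum_{\gamma\in\Gamma}\gamma$. By (F1), it induces multiplication by $N$ on $\mathcal H$. Hence $\eta_n\mid N\varepsilon_n(X,\triangleleft)$, and (4) proves Theorem B(3). ∎

## 5. Proof of Theorem C

Here $\lambda_x=\sigma$ and $a\triangleleft b=\sigma\tau(a)$. All ranks are given by Theorem A, so it remains to find the torsion.

### 5.1. The case $\tau=\sigma^{-1}$

Let $F_n$ be either $\mathbb Z[X^n]$ or its quotient by the tuples with two equal adjacent entries. The argument is the same for both choices. Put $F_0=\mathbb Z$ and
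$$\delta(y_1,\dots,y_n)=\sum_i(-1)^{i-1}(y_1,\dots,\widehat{y_i},\dots,y_n).$$
Formula (2) becomes
$$\partial=(\sigma^{-1}-1)\,\delta.\tag{7}$$

Put $Q=\langle\sigma\rangle$ and $Q'=\langle\sigma^\mu\rangle$, so that $Q/Q'\cong\mathbb Z/\mu$. A $\sigma$-cycle of length $\ell$ splits into $Q'$-orbits of size $\ell/\mu$, and these sizes have greatest common divisor $1$. Hence some $Q'$-invariant $u\in\mathbb ZX$ has coefficient sum $1$. The map $w\mapsto u\otimes w$ is then a $Q'$-equivariant contraction of $(F,\delta)$. In particular, $(F,\delta)$ and $(F_{Q'},\delta)$ are exact.

The stabilizer in $Q$ of any nonempty tuple lies in $Q'$. Therefore
$$\cdots\to(F_2)_{Q'}\to(F_1)_{Q'}\to\mathbb Z\to0$$
is a free resolution over $\mathbb Z[Q/Q']$. The homology of a cyclic group gives, for $n\ge1$,
$$H_{n+1}(F_Q,\delta)\cong\begin{cases}\mathbb Z/\mu,&n\text{ odd},\\0,&n\text{ even}.\end{cases}\tag{8}$$

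In a complex of free abelian groups, the torsion of $H_n$ equals the torsion of the cokernel of the differential into degree $n$. Let $W=\delta F_{n+1}=\ker(\delta|_{F_n})$. The group $F_n/W$ is torsion-free, so (7) gives
$$\operatorname{Tors}H_n(F,\partial)=\operatorname{Tors}\big(F_n/(\sigma-1)W\big)=\operatorname{Tors}(W_Q).$$
By exactness, $W\cong F_{n+1}/\delta F_{n+2}$. Hence $W_Q$ is the cokernel of $\delta:(F_{n+2})_Q\to(F_{n+1})_Q$. The complex $F_Q$ is free abelian, because $Q$ permutes a basis of $F$. It follows that
$$\operatorname{Tors}(W_Q)\cong\operatorname{Tors}H_{n+1}(F_Q,\delta).$$

Now (8) gives the stated torsion for both $H_n(X)$ and $H_n^{\rm nor}(X)$. By Lemma 3, $H_n^D(X)$ is free.

For $C_m$ we have $\mu=m$, and $\sigma$ generates a group of order $m$ acting freely on the $m(m-1)^{n-1}$ nondegenerate tuples. This proves (1).

### 5.2. The general case

We show that $H_n(X)$ depends, up to isomorphism, only on the set $O$ with its permutation $\sigma$. This suffices, because the solution $(x,y)\mapsto(\sigma y,\sigma^{-1}x)$ on $O$ has the same pair $(O,\sigma)$ and is covered by §5.1.

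In this subsection, form $B$ and $\mathcal H$ from the infinite cyclic augmentation $\langle g\rangle$, with $\bar y=g$ and $y^g=\sigma\tau(y)$. The permutation $\sigma$ acts on $B$ by a DG algebra automorphism fixing $g$. Comparing (2) and (3), as in Lemma 2, gives an exact sequence
$$0\to B\xrightarrow{\ b\,\mapsto\, g\sigma(b)-b\ }B\to C_*(X)\to0.$$
By (F1), it yields
$$0\to\mathcal H_n/(\sigma-1)\mathcal H_n\to H_n(X)\to\mathcal H_{n-1}^{\,\sigma}\to0.\tag{9}$$
It remains to determine the $\sigma$-modules $\mathcal H_n$.

For $m\ge1$, put $T_m=B/(g^m-1)B$. Left multiplication by $g^m-1$ is injective on $B$ and zero on homology. So there is an exact sequence of right $\mathcal H$-modules
$$0\to\mathcal H_*\to H_*(T_m)\xrightarrow{\ \beta_m\ }\mathcal H_{*-1}\to0.\tag{10}$$
For any $y\in X$, the element $w=(1+g+\dots+g^{m-1})e_y$ satisfies $dw=g^m-1$, so $\beta_m[w]=1$. Thus $H_*(T_m)$ is a free right $\mathcal H$-module with basis $[1],[w]$.

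Choosing a point $y$ in each orbit $o\in O$ identifies $\mathbb ZX\otimes_RB$ with $\bigoplus_{o\in O}T_{|o|}$. By (F2), $H_{>0}(\bar B)$ is therefore a free right $\mathcal H$-module on the classes
$$u_o=[e_y],\qquad v_o=\Big[\sum_{x\in o}e_xe_y\Big]\qquad(o\in O).$$
Right multiplication by $g$ replaces $y$ by $y^g$ in these representatives. By (F1), the classes are independent of $y\in o$. Hence $\sigma u_o=u_{\sigma o}$ and $\sigma v_o=v_{\sigma o}$.

Now use (10) for $T_1=\bar B$. This sequence is $\sigma$-equivariant, and $\beta_1(u_o)=1$. Replace $v_o$ by $v_o-u_o\beta_1(v_o)$. This is an equivariant change of basis, after which $\beta_1(v_o)=0$. Taking the kernel of $\beta_1$ gives isomorphisms of $\sigma$-modules
$$\mathcal H_{n+1}\cong(I_O\otimes\mathcal H_n)\oplus(\mathbb ZO\otimes\mathcal H_{n-1})\qquad(n\ge0),$$
where $I_O$ is the kernel of the coefficient-sum map $\mathbb ZO\to\mathbb Z$.

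Since $\mathcal H_{-1}=0$ and $\mathcal H_0=\mathbb Z$, each $\mathcal H_n$ is a finitely generated free abelian group whose $\sigma$-module structure depends only on $(O,\sigma)$. Thus (9) splits, and $H_n(X)$ depends only on $(O,\sigma)$. ∎
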